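\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\pd}{{\rm pd}\,}
\newcommand{\gldim}{{\rm gldim}\,}
\newcommand{\repdim}{{\rm repdim}\,}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\centerline{\bf Twisted Symmetric and Divided Powers}
\centerline{\bf and the Representation Dimension of Schur Algebras}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\section*{Abstract}

We show that, in a fixed characteristic $p>0$, the representation dimension of the Schur algebra $S(n,r)$, $n\geq r$, grows linearly with $r$. More precisely, a block of weight $w\geq 1$ has representation dimension between $w+1$ and $2(p+1)w$. The upper bound comes from an explicit generator-cogenerator whose endomorphism algebra satisfies a Steinberg tensor product theorem.

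\section{Introduction}

Miemietz and Oppermann, \cite{MO}, showed that Schur algebras $S(n,r)$ in characteristic $p>0$ can have arbitrarily large representation dimension. Donkin and Geranios, \cite{DG}, removed their restriction on $p$. Both papers give lower bounds, logarithmic in $r$ for fixed $n$, and leave open the true rate of growth. The only upper bound we know of in the literature that applies for all $r$ is Iyama's general one, \cite{I}, \cite{Ringel}, which depends on the length of the algebra.

Here we determine the rate of growth in the range $n\geq r$. For every prime $p$ and all $n\geq r\geq p$ we prove that
$$\lfloor r/p\rfloor+1\ \leq\ \repdim S(n,r)\ \leq\ 2(p+1)\lfloor r/p\rfloor\ \leq\ 3r,$$
and that the same holds block by block, with the weight in place of $\lfloor r/p\rfloor$. The lower bound follows quickly from work of Oppermann, \cite{O}, and Rouquier, \cite{Rouquier}. The upper bound is the new result.

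The closest earlier upper bounds are those of Bergh and Erdmann, \cite{BE}, and Bergh and Turner, \cite{BT}, for Hecke algebras in characteristic $0$ and for blocks of symmetric groups of weight less than $p$. They reduce to a tensor product of algebras of finite representation type. That reduction is not available once the weight reaches $p$. Moreover, Schur algebras are not in general self-injective. So although $S(n,r)$ has global dimension less than $2r$, by Totaro, \cite{Totaro}, the regular module cannot be used to bound the representation dimension. One must adjoin the injective modules and control their maps into the projective ones.

We adjoin all tensor products of Frobenius twists of symmetric and divided powers. The modules for the resulting endomorphism algebra can be tensored together, and tensor products of projective modules are projective. An infinitesimal argument shows that each simple module is a tensor product of Schur functors applied to modules from three small families. It then suffices to estimate projective dimensions for those families.

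Our calculations with exponential functors follow Franjou, Friedlander, Scorichenko and Suslin, \cite{FFSS}; see also Touz\'e, \cite{Touze}, for the Hopf algebra point of view. Bounding projective dimensions by induction over tensor products is the method of \cite{Totaro}. Mixed tensor products of symmetric and exterior powers were studied through their endomorphism algebras, the Schur superalgebras, by Donkin, \cite{Donkin}.

Section 2 contains the background. In Section 3 we construct the endomorphism algebra and find its simple modules, and in Section 4 we bound its global dimension. In Section 5 we pass to blocks; the main results are Theorem 5.2 and Corollary 5.3. We do not settle the case of fixed $n$ and large $r$, for which see Remark 5.4.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Modules for finite dimensional algebras are finite dimensional, and $\pd$ denotes projective dimension.

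Let $A$ be a finite dimensional algebra. A module $M$ is a {\it generator-cogenerator} if every indecomposable projective or injective module is a summand of $M$. The representation dimension, $\repdim A$, is the least value of $\gldim\End_A(M)$ for such $M$. We use the following criterion of Auslander, \cite{A}. If $M$ is a generator-cogenerator and $c\geq 0$, then
\begin{equation}\label{aus}
\gldim\End_A(M)\leq c+2\iff \pd\Hom_A(M,X)\leq c\ \hbox{ for all $A$-modules }X.
\end{equation}
In that case every $X$ has a resolution of length at most $c$ by summands of direct sums of copies of $M$.

We write $\cP_d$ for the category of strict polynomial functors of degree $d$ with finite dimensional values, \cite{FS}. For $n\geq d$, evaluation at $k^n$ is an equivalence from $\cP_d$ to the category of $S(n,d)$-modules. We write $I$ for the identity functor, $\Gamma^a$ and $S^a$ for the divided and symmetric powers, $I^{(t)}$ for the $t$th Frobenius twist, and $X^{(t)}$ for $X\circ I^{(t)}$. We use the following standard facts, for which see \cite{FS}, \cite{FFSS}, \cite{Green}.

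\begin{itemize}
\item The tensor products of divided powers are projective and generate $\cP_d$. The tensor products of symmetric powers are injective and cogenerate it.
\item For $X\in\cP_d$ we have $\Hom(\Gamma^d,X)=X(k)$ and $\Hom(X,S^d)=X(k)^*$. Also, $\Hom(I^{\otimes d},X)$ is the weight space of $X(k^d)$ of weight $(1,\ldots,1)$, and $\Hom(X,I^{\otimes d})$ is its dual.
\item The functor $X\mapsto X^{(1)}$ is fully faithful.
\item The operations $X\mapsto X(V\oplus V')$ and $\Phi\mapsto \Phi(V,V)$, between functors in one and in two variables, are adjoint on both sides. Homomorphism spaces between bifunctors of the form $X(V)\otimes X'(V')$ are given by the K\"unneth formula.
\end{itemize}

By \cite{Totaro}, the global dimension of $\cP_d$ is $2(d-\alpha_p(d))$, where $\alpha_p(d)$ is the sum of the base $p$ digits of $d$. We only need that it is at most $2d$.

The simple functors $L(\lambda)$ are labelled by partitions. A partition $\xi$ is {\it column regular} if $\xi_i-\xi_{i+1}<p$ for all $i$. Each partition has the form $\xi+p\mu$ with $\xi$ column regular, and $L(\xi+p\mu)\cong L(\xi)\otimes L(\mu)^{(1)}$ by Steinberg's theorem. By Curtis's theorem, $L(\xi)(V)$ is a simple module for the Lie algebra $\mathfrak{gl}(V)$ if $\xi$ is column regular and $\dim V\geq|\xi|$. See \cite{Jan}, II, 3.15--3.17.

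The norm map $S^a\to\Gamma^a$ takes $v_1\cdots v_a$ to the sum of all $a!$ permutations of $v_1\otimes\cdots\otimes v_a$.

\begin{lemma}
Let $a\geq1$ and let $X,X'$ be functors of positive degree.

(i) $\Hom(X^{(1)},\Gamma^a)=0$ and $\Hom(S^a,X^{(1)})=0$.

(ii) $\Hom(S^a,\Gamma^a)$ is one dimensional, spanned by the norm map.

(iii) $\Hom(X\otimes X',I^{(t)})=0$ for all $t\geq0$.
\end{lemma}

\begin{proof}
The functor $I^{\otimes a}$ has $\Gamma^a$ as a subfunctor and $S^a$ as a quotient. Part (i) follows because all weights of $X^{(1)}$ are divisible by $p$. A map $S^a\to\Gamma^a$ gives an element of $\End(I^{\otimes a})=k\Sym(a)$ that is fixed under multiplication by $\Sym(a)$, and (ii) follows. For (iii), use the adjunction and note that $I^{(t)}(V\oplus V')$ has no component of positive degree in both variables.
\end{proof}

An {\it exponential functor} is a graded functor $E=\bigoplus_{d\geq0}E^d$, with $E^d\in\cP_d$ and $E^0=k$, together with a natural, associative and symmetric isomorphism $E(V\oplus V')\cong E(V)\otimes E(V')$. Its values are commutative and cocommutative Hopf algebras. The examples we need are
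$$\Gamma_t=\bigoplus_{a\geq0}\Gamma^a\circ I^{(t)},\qquad S_t=\bigoplus_{a\geq0}S^a\circ I^{(t)}\qquad(t\geq0)$$
and their tensor products. We call $t$ the {\it twist} of $\Gamma_t$ and of $S_t$. We have the Frobenius, norm and Verschiebung maps
\begin{equation}\label{four}
S_{t+1}\longrightarrow S_t\longrightarrow\Gamma_t\longrightarrow\Gamma_{t+1},
\end{equation}
all of which are Hopf algebra maps. The first is injective, and the last is dual to the first.

If $E$ is exponential, $X\in\cP_d$ and $X'\in\cP_e$, the adjunction gives an isomorphism
\begin{equation}\label{exp}
\Hom(E^d,X)\otimes\Hom(E^e,X')\cong\Hom(E^{d+e},X\otimes X'),
\end{equation}
induced by comultiplication. There is a dual isomorphism for maps into $E$.

For exponential functors $Z,E$ we put $[Z,E]=\bigoplus_d\Hom(Z^d,E^d)$. This is a commutative graded algebra under convolution. The dual of (\ref{exp}) gives an algebra isomorphism
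\begin{equation}\label{conv}
[Z\otimes Z',E]\cong[Z,E]\otimes[Z',E],
\end{equation}
natural for Hopf algebra maps in $E$. Finally, if $E$ is $\Gamma_t$ or $S_t$ and $s\leq t$, then evaluation at $k$ gives an algebra isomorphism $[\Gamma_s,E]\cong E(k)$. This follows on removing $s$ twists and using $\Hom(\Gamma^d,X)=X(k)$.

\section{Some modules for an endomorphism algebra}

We fix $r\geq1$, and for each $t\geq0$ we take vector spaces $U_t,V_t$ of dimension $r$. We define the exponential functor
$$H=\bigotimes_{t\geq0}\ \Gamma\big(\Hom_k(U_t,I^{(t)})\big)\otimes S\big(\Hom_k(V_t,I^{(t)})\big).$$
After a choice of bases, $H$ is the tensor product of $r$ copies of $\Gamma_t$ and $r$ copies of $S_t$ for each $t$. We call these copies the {\it factors} of $H$.

Each $H^d$ is a finite direct sum of tensor products of functors $\Gamma^a\circ I^{(t)}$ and $S^a\circ I^{(t)}$. If $d\leq r$, every such tensor product of degree $d$ occurs. In particular, $H^d$ is a generator-cogenerator of $\cP_d$ for $d\leq r$.

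We put $\Lambda_d=\End(H^d)^{\rm opp}$. From now on a {\it module of degree $d$} means a $\Lambda_d$-module. For $X\in\cP_d$ we have the module $h(X)=\Hom(H^d,X)$. We extend $h$ to graded functors degree by degree.

Evaluating an endomorphism of $H^{d+e}$ at $V\oplus V'$ and restricting to $H^d(V)\otimes H^e(V')$ gives an algebra map $\Lambda_{d+e}\to\Lambda_d\otimes\Lambda_e$. These maps are coassociative and cocommutative. So $\bigoplus_d\Lambda_d^*$ is a commutative bialgebra, and our modules are representations of an affine monoid scheme. In particular, they can be tensored together and polynomial functors can be applied to them.

Explicitly, if $Y$ has degree $d$ and $X\in\cP_b$, then $\Lambda_{bd}$ acts on $X(Y)$ through
\begin{equation}\label{act}
\Lambda_{bd}\to(\Lambda_d^{\otimes b})^{\Sym(b)}\to\Gamma^b(\End_kY)\to\End_kX(Y).
\end{equation}
This construction is exact in $X$ and respects tensor products and composition of functors. We write $Y^F$ for $I^{(1)}(Y)$, a module of degree $pd$. We also put $Y_t=h(I^{(t)})$, a module of degree $p^t$.

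\begin{lemma}
(i) There is a natural isomorphism of modules $h(X)\otimes h(X')\cong h(X\otimes X')$.

(ii) $h(\Gamma_t)$ and $h(S_t)$ are graded algebras whose multiplications are module maps, and $h(\Gamma_t)\cong\Gamma(Y_t)$. Their components of degree at most $r$ are projective.

(iii) If the degrees of $Y$ and $Y'$ have sum at most $r$, then $\pd(Y\otimes Y')\leq\pd Y+\pd Y'$.
\end{lemma}

\begin{proof}
(i) This is (\ref{exp}). It is a module map because the adjunction is natural in $H^{d+e}$.

(ii) The algebra structures come from (i). The isomorphism in (i) respects the symmetry of the tensor product and $h$ is left exact, so
$$h(\Gamma^b\circ I^{(t)})=h\big((I^{(t)})^{\otimes b}\big)^{\Sym(b)}=\Gamma^b(Y_t).$$
This is compatible with multiplication, which on both sides is the shuffle product. For $d\leq r$ the functors $\Gamma_t^d$ and $S_t^d$ are summands of $H^d$, which gives the last assertion.

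(iii) If $d+e\leq r$, then $H^d\otimes H^e$ is a direct sum of summands of $H^{d+e}$. So by (i) the tensor product of projective modules of degrees $d$ and $e$ is projective. Now tensor two projective resolutions.
\end{proof}

By (\ref{conv}) we have $h(E)=\bigotimes_Z[Z,E]$ for an exponential functor $E$, where $Z$ runs over the factors of $H$. Taking $E=\Gamma_t$ and using Lemma 2.1, we see that $Y_t$ has a basis of elements $y_Z$, one for each factor $Z$ of type $\Gamma_s$ with $s\leq t$ and one for each factor of type $S_t$. Under Lemma 3.1(ii), the algebra $[Z,\Gamma_t]$ is $\Gamma(ky_Z)$ for these factors, and it is $k$ for all others.

Let $K_t$ be the subspace of $Y_{t+1}$ spanned by the $y_Z$ with $Z$ of type $\Gamma_s$, $s\leq t$. We put $K_{-1}=0$. For a graded algebra $C$ we write $C_+$ for the ideal of positive degree elements. We apply $h$ to (\ref{four}) and put
$$B_t=h(S_t)\big/h(S_{t+1})_+\,h(S_t).$$

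\begin{lemma}
(i) $h(S_t)$ is free over $h(S_{t+1})$.

(ii) The norm map embeds $B_t$ in $h(\Gamma_t)$, and $h(\Gamma_t)$ is free over $B_t$.

(iii) $K_t$ is a submodule of $Y_{t+1}$, and the Verschiebung induces an isomorphism $h(\Gamma_t)/(B_t)_+h(\Gamma_t)\cong\Gamma(K_t)$.
\end{lemma}

\begin{proof}
The sequence obtained from (\ref{four}) is the tensor product, over the factors $Z$ of $H$, of the sequences of algebras
$$[Z,S_{t+1}]\to[Z,S_t]\to[Z,\Gamma_t]\to[Z,\Gamma_{t+1}].$$
There are four cases.

Suppose $Z$ has type $\Gamma_s$ with $s\leq t$. Then the sequence is (\ref{four}) evaluated at $k$, namely
$$k[x^p]\to k[x]\to\Gamma(kx)\to\Gamma(kx').$$
Here $k[x]$ is free over $k[x^p]$. The second map takes $x^a$ to $a!\,x^{(a)}$, so it embeds $k[x]/(x^p)$ in $\Gamma(kx)$. Over this subalgebra $\Gamma(kx)$ is free on the elements $x^{(pa)}$. The third map takes $x^{(pa)}$ to $x'^{(a)}$ and kills the other basis elements.

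Suppose $Z$ has twist $s>t$. The first two algebras are one dimensional in each degree divisible by $p^s$ and zero in the other degrees. The first map is injective, hence bijective. The third algebra is $k$, by Lemma 2.1(i).

Suppose $Z$ has type $S_t$. The first and last algebras are $k$, by Lemma 2.1(i), and the middle map is bijective, by Lemma 2.1(ii).

Suppose $Z$ has type $S_s$ with $s<t$. Then all four algebras are $k$, by Lemma 2.1(i).

Taking the tensor product gives (i) and (ii). It also shows that the Verschiebung has kernel $(B_t)_+h(\Gamma_t)$ and image $\Gamma(K_t)$. The Verschiebung is a module map, so $K_t$ is a submodule.
\end{proof}

We now introduce the three families of modules. In degree $p^{t+1}$ the Verschiebung is a surjection $\Gamma^p(Y_t)\to K_t$. It is part of an algebra map that vanishes on $\Gamma^a(Y_t)$ for $0<a<p$. So it kills all products of elements of positive degree, and these span the kernel of the natural map $\Gamma^p(Y_t)\to Y_t^F$. We obtain a surjective module map
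$$\theta_t:Y_t^F\to K_t.$$
By the proof of Lemma 3.2, it takes $y_Z^F$ to $y_Z$ if $Z$ has type $\Gamma_s$, and to $0$ if $Z$ has type $S_t$. In particular it is injective on $K_{t-1}^F$. We define
$$R_t=Y_t/K_{t-1},\qquad M_t=K_t/\theta_t(K_{t-1}^F),\qquad N_t=\ker\theta_t.$$
These have degrees $p^t$, $p^{t+1}$ and $p^{t+1}$, and there are exact sequences
\begin{align}
0\to K_{t-1}\to Y_t\to R_t\to0,\label{s1}\\
0\to N_t\to Y_t^F\to K_t\to0,\label{s2}\\
0\to K_{t-1}^F\to K_t\to M_t\to0,\label{s3}\\
0\to N_t\to R_t^F\to M_t\to0.\label{s4}
\end{align}

The group $G=\prod_t\GL(U_t)\times\GL(V_t)$ acts on $H$ by Hopf algebra automorphisms. So it acts on every module, through $\Lambda_d$, and it acts diagonally on tensor products. As $G$-modules we have
$$R_t\cong U_t\oplus V_t,\qquad M_t\cong U_t^F,\qquad N_t\cong V_t^F.$$

\begin{proposition}
Let $d\leq r$. Every simple module of degree $d$ has the form
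\begin{equation}\label{st}
\bigotimes_{t\geq0}\ L(\xi^t)(R_t)\otimes L(\mu^t)(M_t)\otimes L(\nu^t)(N_t),
\end{equation}
where $\xi^t,\mu^t,\nu^t$ are partitions, almost all empty, and each $\xi^t$ is column regular.
\end{proposition}

\begin{proof}
{\it Step 1. Every simple module is a composition factor of a tensor product of modules $R_t$.}

Let $\cC$ be the class of modules all of whose composition factors have this property. It is closed under subquotients, extensions and tensor products. It is also closed under polynomial functors, since each $X\in\cP_b$ is a subquotient of a direct sum of copies of $I^{\otimes b}$.

By (\ref{s4}) it contains $M_t$. By (\ref{s3}) and induction it contains $K_t$, and by (\ref{s1}) it contains $Y_t$. Hence it contains the components of $h(\Gamma_t)=\Gamma(Y_t)$, and by Lemma 3.2(ii) those of $B_t$.

Now consider the exact sequence
$$h(S_{t+1})_+\otimes h(S_t)\to h(S_t)\to B_t\to0.$$
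It shows that $h(S_t^e)\in\cC$, by induction on $e$ and, for fixed $e>0$, by downward induction on $t$. The downward induction starts because $S_t^e=0$ when $p^t>e$. By Lemma 3.1(i) the regular module $h(H^d)$ therefore lies in $\cC$.

\medskip

{\it Step 2. Every simple module is a composition factor of a module of the form (\ref{st}).}

Apply a composition series of $I^{\otimes b}$ to $R_t$. By Steinberg's theorem this gives a filtration of $R_t^{\otimes b}$ with sections $L(\xi)(R_t)\otimes L(\mu)(R_t^F)$, where $\xi$ is column regular.

The module $L(\mu)(R_t^F)$ is a subquotient of a direct sum of tensor powers of $R_t^F$. By (\ref{s4}) these tensor powers are filtered by modules $M_t^{\otimes a}\otimes N_t^{\otimes a'}$. These in turn are filtered by modules $L(\mu')(M_t)\otimes L(\nu')(N_t)$. Now use Step 1.

\medskip

{\it Step 3. Each module of the form (\ref{st}) and degree at most $r$ is simple.}

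Let $Z,Z'$ be factors of $H$ of the same twist $t$, each of either type. Both $Z^{p^t}$ and $Z'^{p^t}$ are summands of $H$ isomorphic to $I^{(t)}$. Let $\pi:H\to I^{(t)}$ be the projection onto the first and $\iota:I^{(t)}\to H$ the inclusion of the second. Let $x=x_{Z,Z'}$ be the composite
$$H\longrightarrow H\otimes H\xrightarrow{\ \pi\otimes1\ }I^{(t)}\otimes H\xrightarrow{\ \iota\otimes1\ }H\otimes H\longrightarrow H,$$
where the outer maps are comultiplication and multiplication.

Since $I^{(t)}$ is additive, $x$ acts on $H(V\oplus V')=H(V)\otimes H(V')$ as $x\otimes1+1\otimes x$. So $x$ acts on tensor products by the Leibniz rule. By (\ref{act}), its action on $X(Y)$ is the Lie algebra action of the element of $\mathfrak{gl}(Y)$ that it defines. In particular $x$ kills every $Y^F$, and so it kills every $M_u$ and $N_u$.

We compute the action of $x$ on $Y_u=\Hom(H^{p^u},I^{(u)})$.
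\begin{itemize}
\item If $u<t$, then $x$ vanishes on $H^{p^u}$.
\item If $u>t$, then $x$ factors on $H^{p^u}$ through $I^{(t)}\otimes H^{p^u-p^t}$, so it kills $Y_u$ by Lemma 2.1(iii).
\item If $u=t$, then $x$ acts on $H^{p^t}$ as $\iota\pi$. So it takes $y_{Z'}$ to a non-zero multiple of $y_Z$ and kills the other basis elements.
\end{itemize}
Thus the elements $x_{Z,Z'}$ of twist $t$ act on $R_t$ as a basis of $\mathfrak{gl}(R_t)$, and they kill $R_u$ for $u\neq t$.

Write (\ref{st}) as $W\otimes W'$, where
$$W=\bigotimes_tL(\xi^t)(R_t),\qquad W'=\bigotimes_tL(\mu^t)(M_t)\otimes L(\nu^t)(N_t).$$
The elements $x_{Z,Z'}$ kill $W'$. By Curtis's theorem and the density theorem, their actions on $W$ generate $\End_k(W)$. So every submodule of $W\otimes W'$ has the form $W\otimes W''$, for a subspace $W''$ of $W'$. Since $G$ acts diagonally, $W''$ is $G$-stable. But $W'$ is an outer tensor product of Frobenius twists of simple modules for the groups $\GL(U_t)$ and $\GL(V_t)$, so it is a simple $G$-module. Hence $W''$ is $0$ or $W'$.

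Steps 2 and 3 together prove the Proposition.
\end{proof}

\section{Some projective dimensions}

In this section we take projective dimensions only of modules of degree at most $r$. For a module $Y$ of degree $d\geq1$, let $\sigma(Y)$ be the least $c\in[0,\infty]$ such that
$$\pd\Gamma^b(Y)\leq cb\qquad\hbox{for all }b\geq 1\hbox{ with }bd\leq r.$$

\begin{lemma}
Let $Y$ be a module of degree $d\geq1$.

(i) If $X\in\cP_b$ with $b\geq 1$ and $bd\leq r$, then $\pd X(Y)\leq(\sigma(Y)+2)b$.

(ii) $\sigma(Y^F)\leq p(\sigma(Y)+2)$.

(iii) If $0\to Y'\to Y\to Y''\to0$ is exact, then
$$\sigma(Y'')\leq\max\{\sigma(Y),\sigma(Y')+1\},\qquad\sigma(Y')\leq\max\{\sigma(Y),\sigma(Y'')\}.$$
\end{lemma}

\begin{proof}
(i) The functor $X$ has a projective resolution of length at most $2b$. Its terms are summands of direct sums of functors $\Gamma^{b_1}\otimes\cdots\otimes\Gamma^{b_i}$ with $\sum b_j=b$. Evaluating at $Y$ gives a resolution of $X(Y)$. By Lemma 3.1(iii), its terms have projective dimension at most $\sigma(Y)b$.

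(ii) Apply (i) to $X=\Gamma^b\circ I^{(1)}$, which has degree $pb$.

(iii) The module $\Gamma^b(Y)$ has a natural filtration with sections $\Gamma^a(Y')\otimes\Gamma^{b-a}(Y'')$, $0\leq a\leq b$. The section with $a=b$ is at the bottom and the section with $a=0$ is at the top. We use induction on $b$.

First let $c=\max\{\sigma(Y),\sigma(Y')+1\}$. A section with $a\geq1$ has projective dimension at most $(c-1)a+c(b-a)\leq cb-1$. These sections make up the kernel of $\Gamma^b(Y)\to\Gamma^b(Y'')$, so $\pd\Gamma^b(Y'')\leq cb$.

Now let $c=\max\{\sigma(Y),\sigma(Y'')\}$. A section with $a<b$ has projective dimension at most $cb$. These sections make up the cokernel of $\Gamma^b(Y')\to\Gamma^b(Y)$, so $\pd\Gamma^b(Y')\leq cb$.
\end{proof}

\begin{lemma}
For all $t\geq0$ we have $\sigma(Y_t)=0$ and $\sigma(K_t)\leq p$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma 3.1(ii).

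Suppose $C\to D$ is a map of graded algebras, with $C^0=k$, such that $D$ is free over $C$. Then the normalised bar complex
$$\cdots\to C_+^{\otimes i}\otimes D\to\cdots\to C_+\otimes D\to D\to D/C_+D\to0$$
is exact. In the two cases below its differentials are module maps, because they are built from multiplications.

First take $C=h(S_{t+1})$ and $D=h(S_t)$, using Lemma 3.2(i). In degree $bp^t\leq r$ the terms $C_+^{\otimes i}\otimes D$ are projective, and they vanish for $i>b/p$. So for $b\geq1$ the component $B_t[b]$ of $B_t$ of degree $bp^t$ satisfies
$$\pd B_t[b]\leq\lfloor b/p\rfloor\leq b-1.$$

Next take $C=B_t$ and $D=h(\Gamma_t)$, using Lemma 3.2(ii),(iii). In degree $ap^{t+1}\leq r$ we obtain a finite resolution of $\Gamma^a(K_t)$. Its $i$th term is a direct sum of modules
$$B_t[b_1]\otimes\cdots\otimes B_t[b_i]\otimes\Gamma^{b_0}(Y_t),$$
with $b_1,\ldots,b_i\geq1$ and $b_0+\cdots+b_i=ap$. Such a module has projective dimension at most $\sum_{j=1}^i(b_j-1)\leq ap-i$. Hence $\pd\Gamma^a(K_t)\leq ap$.
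\end{proof}

We now apply Lemma 4.1 to the sequences of Section 3. Since $R_0=Y_0$ and $M_0=K_0$, we have $\sigma(R_0)=0$ and $\sigma(M_0)\leq p$. For $t\geq1$, sequence (\ref{s1}) gives $\sigma(R_t)\leq p+1$. We have $\sigma(Y_t^F)\leq2p$, so (\ref{s2}) gives $\sigma(N_t)\leq2p$ for all $t$. For $t\geq 1$ we have $\sigma(K_{t-1}^F)\leq p(p+2)$, so (\ref{s3}) gives $\sigma(M_t)\leq(p+1)^2$. These estimates are collected in the following table.
$$\begin{array}{c|ccccc}
Y&R_0&R_t\ (t\geq1)&N_t\ (t\geq 0)&M_0&M_t\ (t\geq1)\\ \hline
\hbox{degree}&1&p^t&p^{t+1}&p&p^{t+1}\\
\hbox{bound for }\sigma(Y)+2&2&p+3&2p+2&p+2&p^2+2p+3
\end{array}$$
In each column the last entry is at most $2+2/p$ times the degree. By Lemma 4.1(i), each tensor factor of (\ref{st}) therefore has projective dimension at most $2+2/p$ times its own degree. By Lemma 3.1(iii) the same holds for the whole tensor product. In view of Proposition 3.3 we have proved the following.

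\begin{theorem}
For $1\leq d\leq r$, the functor $H^d$ is a generator-cogenerator of $\cP_d$ and
$$\gldim\End(H^d)\leq(2+2/p)\,d.$$
\end{theorem}

\section{Blocks and representation dimension}

Let $n\geq r$, and identify $S(n,r)$-modules with objects of $\cP_r$. The Schur functor $f=\Hom(I^{\otimes r},-)$, from $\cP_r$ to $k\Sym(r)$-modules, is exact and essentially surjective. It is fully faithful on projective objects, and it matches the blocks of $S(n,r)$ with those of $k\Sym(r)$.

The {\it weight} of a block of $S(n,r)$ is the weight $w$ of the corresponding block of $k\Sym(r)$. The latter has a Sylow $p$-subgroup of $\Sym(pw)$ as a defect group, see \cite{JK}, Chapter 6. The largest weight that occurs is $\lfloor r/p\rfloor$, and blocks of weight $0$ are simple algebras.

\begin{lemma}
If $X\in\cP_r$ lies in a block of weight $w$, then $X$ is a direct summand of $X'\otimes I^{\otimes(r-pw)}$ for some $X'\in\cP_{pw}$.
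\end{lemma}

\begin{proof}
Put $c=r-pw$. For $X\in\cP_r$, let $X'(V)$ be the weight space of $X(V\oplus k^c)$ of weight $(1,\ldots,1)$ for the diagonal torus of $\GL_c(k)$. Put $\Theta X=X'\otimes I^{\otimes c}$. The functor $\Theta$ is exact. It preserves projective objects, since it takes a tensor product of divided powers to a direct sum of such products. Taking weight spaces gives a natural isomorphism
$$f\Theta X\cong k\Sym(r)\otimes_{k\Sym(pw)}fX.$$

Let $b$ be the block idempotent of $k\Sym(r)$ in question. Since $\Sym(pw)$ contains a defect group, the bimodule $k\Sym(r)b$ is a summand of $k\Sym(r)\otimes_{k\Sym(pw)}k\Sym(r)b$. So for $X$ in the block there are natural maps $fX\to f\Theta X\to fX$ whose composite is the identity.

As $f$ is fully faithful on projective objects, these lift to natural maps $P\to\Theta P\to P$, with composite the identity, for $P$ projective in the block. Applying this to a projective presentation of $X$, and using the exactness of $\Theta$, we find that $X$ is a summand of $\Theta X$.
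\end{proof}

\begin{theorem}
Let $n\geq r$ and let $B$ be a block of $S(n,r)$ of weight $w\geq1$. Then
$$w+1\leq\repdim B\leq2(p+1)w.$$
\end{theorem}

\begin{proof}
Let $X$ be a $B$-module and choose $X'$ as in Lemma 5.1. By Theorem 4.3 with $d=pw$, and by (\ref{aus}), we have $\pd h(X')\leq2(p+1)w-2$. The module $h(X)$ is a summand of $h(X')\otimes Y_0^{\otimes(r-pw)}$, and $Y_0$ is projective. So $\pd h(X)\leq2(p+1)w-2$, by Lemma 3.1(iii). The component of $H^r$ in the block $B$ is a generator-cogenerator for $B$, so (\ref{aus}) gives the upper bound.

For the lower bound we follow \cite{Rouquier}. Choose a generator-cogenerator $M$ for $B$ with $\gldim\End_B(M)=\repdim B=c+2$. Here $c\geq0$, by \cite{A}, since $B$ is not semisimple. Every $B$-module has a resolution of length at most $c$ by summands of sums of copies of $M$.

Apply $f$. Every module for the corresponding block $k\Sym(r)b$ then has such a resolution, with $fM$ in place of $M$. So the stable module category of $k\Sym(r)b$ has dimension at most $c$ in the sense of Rouquier. By Oppermann's theorem, \cite{O}, the stable module category of a non-simple block of a finite group has dimension at least the $p$-rank of a defect group minus one. Our defect group contains an elementary abelian subgroup of rank $w$, so $c\geq w-1$.
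\end{proof}

The representation dimension of an algebra is the maximum of those of its blocks, so we obtain the following.

\begin{corollary}
If $n\geq r\geq p$, then
$$\lfloor r/p\rfloor+1\leq\repdim S(n,r)\leq2(p+1)\lfloor r/p\rfloor.$$
In particular, for fixed $p$ the representation dimension grows linearly with $r$, and it is at most $3r$ for every $p$.
\end{corollary}

\begin{remark}\rm
Our argument needs $n\geq r$, so that homomorphisms may be computed in $\cP_r$. For smaller $n$ there can be further homomorphisms from injective to projective modules, and the tensor product of Section 3 is no longer available. We therefore do not know whether, for fixed $n$, the logarithmic lower bounds of \cite{MO} and \cite{DG} have the correct order in $r$. Nor do we know whether the factor $2(p+1)$ in Theorem 5.2 can be replaced by a constant independent of $p$.
\end{remark}

\begin{thebibliography}{99}

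\bibitem{A} M. Auslander, {\it Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

\bibitem{BE} P. A. Bergh and K. Erdmann, The representation dimension of Hecke algebras and symmetric groups, Adv. Math. 228 (2011), 2503--2521.

\bibitem{BT} P. A. Bergh and W. Turner, On the representation dimension of skew group algebras, wreath products and blocks of Hecke algebras, arXiv:1204.6510.

\bibitem{Donkin} S. Donkin, Symmetric and exterior powers, linear source modules and representations of Schur superalgebras, Proc. London Math. Soc. 83 (2001), 647--680.

\bibitem{DG} S. Donkin and H. Geranios, Endomorphism algebras of some modules for Schur algebras and representation dimension, Algebr. Represent. Theory 17 (2014), 623--642.

\bibitem{FFSS} V. Franjou, E. M. Friedlander, A. Scorichenko and A. Suslin, General linear and functor cohomology over finite fields, Ann. of Math. 150 (1999), 663--728.

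\bibitem{FS} E. M. Friedlander and A. Suslin, Cohomology of finite group schemes over a field, Invent. Math. 127 (1997), 209--270.

\bibitem{Green} J. A. Green, {\it Polynomial representations of $\GL_n$}, Lecture Notes in Mathematics 830, Springer, 1980.

\bibitem{I} O. Iyama, Finiteness of representation dimension, Proc. Amer. Math. Soc. 131 (2003), 1011--1014.

\bibitem{JK} G. James and A. Kerber, {\it The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{Jan} J. C. Jantzen, {\it Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{MO} V. Miemietz and S. Oppermann, On the representation dimension of Schur algebras, Algebr. Represent. Theory 14 (2011), 283--300.

\bibitem{O} S. Oppermann, A lower bound for the representation dimension of $kC_p^n$, Math. Z. 256 (2007), 481--490.

\bibitem{Ringel} C. M. Ringel, Iyama's finiteness theorem via strongly quasi-hereditary algebras, J. Pure Appl. Algebra 214 (2010), 1687--1692.

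\bibitem{Rouquier} R. Rouquier, Representation dimension of exterior algebras, Invent. Math. 165 (2006), 357--367.

\bibitem{Totaro} B. Totaro, Projective resolutions of representations of $\GL(n)$, J. Reine Angew. Math. 482 (1997), 1--13.

\bibitem{Touze} A. Touz\'e, On the structure of graded commutative exponential functors, Int. Math. Res. Not. (2021).

\end{thebibliography}

\end{document}
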